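\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usetikzlibrary{cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\omg}{{\omega_1}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hfc}{HFC}
\DeclareMathOperator{\hfcw}{HFC_w}

\begin{document}
\title[Dually discrete hereditarily Lindel\"of spaces]{Consistently, every regular, hereditarily Lindel\"of space is dually discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space $X$ is dually discrete if every neighbourhood assignment $N$ admits a discrete $D\subseteq X$ with $X=\bigcup_{x\in D}N(x)$. Starting from a weakly compact cardinal, we build a ccc forcing extension in which every regular, hereditarily Lindel\"of space is dually discrete. The main tool is a canonization principle for graphs on the continuum with no uncountable clique. A short construction shows that the conclusion fails under CH, even for $\hfcw$ spaces. So, relative to a weakly compact cardinal, ZFC does not decide whether regular, hereditarily Lindel\"of spaces are dually discrete.
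\end{abstract}

\maketitle

\section{Introduction}

A \emph{neighbourhood assignment} on a space $X$ attaches to each $x\in X$ an open set $N(x)\ni x$. A set $D\subseteq X$ is a \emph{kernel} of $N$ if $N[D]=\bigcup_{x\in D}N(x)$ is all of $X$. The space is a \emph{$D$-space} if every assignment has a closed discrete kernel \cite{vD}, and \emph{dually discrete} if every assignment has a discrete kernel \cite{vMTW,BTW}. Van Douwen asked whether regular Lindel\"of spaces are $D$-spaces. The companion problem asks whether Lindel\"of, or at least hereditarily Lindel\"of, spaces are dually discrete \cite{BTW,AJW}. See \cite{G} for a survey.

Under $\diamondsuit$, Soukup and Szeptycki found a Hausdorff, hereditarily Lindel\"of non $D$-space \cite{SSz} and later a regular one which is not strongly $D$ \cite{SSz2}. Recently, Tsaban \cite{Ts} showed that CH gives a regular, hereditarily Lindel\"of non $D$-space; his paper does not treat dual discreteness. The known positive theorems put extra conditions on the space. For example, Menger spaces are $D$-spaces \cite{A} and $\hfc$ spaces are dually discrete \cite{SSz2}. Whether the latter result extends to $\hfcw$ spaces is \cite[Problem 13]{SSz2}.

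\medskip

Our main result is a positive theorem for the whole class, with no restriction on size, weight or character. We know of no earlier consistency result of this kind.

\begin{theorem}\label{thm:main}
If the existence of a weakly compact cardinal is consistent with ZFC, then so is the statement that every regular, hereditarily Lindel\"of space is dually discrete.
\end{theorem}

The proof has two independent parts. In Section \ref{sec:top}, we derive the conclusion from three combinatorial properties of the continuum (Theorem \ref{thm:top}). The key one describes an arbitrary graph on $\mathfrak c$ without uncountable cliques, on a set of size $\mathfrak c$, by countably many rectangles. In Section \ref{sec:model}, we force the three properties (Theorem \ref{thm:model}). Canonizing the name of a colouring on a large cardinal and then adding a homogeneous set by ccc forcing is an idea from Shelah's work on $2^{\aleph_0}\to[\aleph_1]^2_3$ \cite{Sh,Sh2}. Our chain condition argument adapts the one for open colourings \cite{ARS,To}.

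To see that Theorem \ref{thm:main} is not a theorem of ZFC, we include a CH example in Section \ref{sec:ch} (Theorem \ref{thm:ch}). Together, the two results give the following; see also Figure \ref{fig:diag}, where HL means hereditarily Lindel\"of.

\begin{cor}\label{cor:ind}
Relative to a weakly compact cardinal, each of the following statements is independent of ZFC:
\begin{enumerate}
\item every regular, hereditarily Lindel\"of space is dually discrete;
\item every $\hfcw$ space is dually discrete.
\end{enumerate}
\end{cor}

\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=large,row sep=large]
\hfc \arrow[r] & \hfcw \arrow[r] & \text{regular HL} \arrow[dl, dashed, "\text{fails under CH}"'] \arrow[d, dashed, "\text{independent}"] \\
\text{Menger} \arrow[r] & D\text{-space} \arrow[r] & \text{dually discrete}
\end{tikzcd}
\caption{Solid arrows hold in ZFC. The dashed ones are the subject of \cite{Ts} and of Corollary \ref{cor:ind}.}
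\label{fig:diag}
\end{figure}

We do not settle whether all regular Lindel\"of spaces can be dually discrete, nor whether the large cardinal is needed. These questions are collected at the end.

\subsection{Notation and terminology}
All spaces are $T_1$. In a hereditarily Lindel\"of space, the intersection of any family of closed sets equals the intersection of a countable subfamily; we use this often. A \emph{clique} in a graph is a set of pairwise adjacent vertices. In forcing, $q\le p$ means that $q$ is stronger than $p$. See \cite{Jech} for iterated forcing and weakly compact cardinals.

\section{Finding discrete kernels}\label{sec:top}

In this section $\kappa=\mathfrak c$, and a subset of $\kappa$ is \emph{large} if it has size $\kappa$. We consider the following statements.

\begin{enumerate}
\item[(P1)] $\kappa$ is regular, $\kappa>\omg$, and for any fewer than $\kappa$ dense subsets of a countable poset there is a filter meeting all of them.
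\smallskip
\item[(P2)] For every family $\mc A$ of at most $\kappa$ subsets of $\kappa$, there is a large $H\subseteq\kappa$ with the following property. If $\mc B\subseteq \mc A$ has size $<\kappa$ and $B\cap H$ is large for each $B\in\mc B$, then some countable set meets every member of $\mc B$.
\smallskip
\item[(P3)] For every graph on a large set $I\subseteq\kappa$ with no uncountable clique, there are a large $H\subseteq I$ and sets $L_k,R_k\subseteq H$ $(k<\omega)$ such that
\begin{enumerate}
\item[(a)] if $\alpha<\beta$ in $H$ are adjacent, then $\alpha\in L_k$ and $\beta\in R_k$ for some $k$;
\item[(b)] if $Y\subseteq L_k$ is infinite, then all but fewer than $\kappa$ elements of $R_k$ have a neighbour in $Y$;
\item[(c)] for all $k$ and $l$, possibly equal, one of $L_k\cap R_l$ and $L_l\cap R_k$ is empty.
\end{enumerate}
\end{enumerate}

A typical instance of (P3) is Sierpi\'nski's graph: given distinct reals $t_\alpha$, join $\alpha<\beta$ if $t_\alpha<t_\beta$. Here we may take $L_q=\{\alpha:t_\alpha<q\}$ and $R_q=\{\beta:t_\beta>q\}$ for rational $q$.

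\begin{theorem}\label{thm:top}
If {\rm (P1), (P2)} and {\rm (P3)} hold, then every regular, hereditarily Lindel\"of space is dually discrete.
\end{theorem}

Suppose that $X$ is regular and hereditarily Lindel\"of, and that the assignment $N$ has no discrete kernel. Choose open sets $U(x)$ with $x\in U(x)\subseteq\overline{U(x)}\subseteq N(x)$.

We first turn the absence of a kernel into a local statement. The two rounds of covering in the next proof are modelled on the argument for $\hfc$ spaces in \cite{SSz2}.

\begin{lemma}\label{lem:bad}
There is a countable family $\mc C$ of subsets of $X$ with the following property. For every $W\subseteq X$ of size $<\kappa$, there are $s\in X$ and sets $C_0,C_1,\ldots\in\mc C$ containing $s$ such that no sequence of points $c_n\in C_n\cap W$ satisfies $U(s)\subseteq\bigcup_{n<\omega}N(c_n)$.
\end{lemma}

\begin{proof}
As $X$ is Lindel\"of, there is a countable $M\subseteq X$ such that, for each finite $a\subseteq M$, the closed set $X\setminus N[a]$ is covered by $N[M\setminus N[a]]$. Let $\mc C=\{X\setminus N[a]:a\in[M]^{<\omega}\}$. These sets are nonempty, since finite sets are discrete.

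Fix $W$. Order by end-extension the finite sequences $(x_i)_{i<n}$ from $M$ such that $x_i\notin N(x_j)$ for $j<i$. Every such sequence has a proper extension. For each $w\in X$, the sequences with $w\in\bigcup_{i<n}N(x_i)$ are dense. So (P1) gives an infinite sequence $(x_n)_{n<\omega}$ of this kind with $W\subseteq O=\bigcup_nN(x_n)$. Put $C_n=X\setminus\bigcup_{i<n}N(x_i)$. Then $x_n\in C_n$ and $X\setminus O=\bigcap_nC_n$.

It suffices to find $s\in X\setminus O$ and $m<\omega$ such that $s$ and $(C_{m+n})_{n<\omega}$ are as required. Suppose there are none. Cover the closed set $X\setminus O$ by countably many sets $U(s_m)$ with $s_m\in X\setminus O$. For each $m$, choose points $c^m_n\in C_{m+n}\cap W$ with $U(s_m)\subseteq\bigcup_nN(c^m_n)$. The set $D$ of all the points $x_n$ and $c^m_n$ is then a kernel. Moreover, $D\subseteq O$, and $O$ is the union of the open sets $X\setminus C_j$, each of which has finite intersection with $D$. So $D$ is discrete, a contradiction.
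\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By recursion on $\alpha<\kappa$, let $s_\alpha$ and $(C^\alpha_n)_{n<\omega}$ be given by Lemma \ref{lem:bad} for $W=\{s_\beta:\beta<\alpha\}$. Put $F_\alpha=\overline{U(s_\alpha)}$. For $Y\subseteq\kappa$ and $C\in\mc C$, let
\[
K(Y)=\bigcap_{\alpha\in Y}F_\alpha,\qquad \widehat Y=\{\alpha:K(Y)\subseteq F_\alpha\},\qquad C^*=\{\alpha:s_\alpha\in C\}.
\]
Then $Y\subseteq\widehat Y$ and $K(\widehat Y)=K(Y)$. Since $K(Y)=K(Y_0)$ for some countable $Y_0\subseteq Y$, there are at most $\kappa^\omega=\kappa$ sets of the form $\widehat Y$. Hence the $\sigma$-algebra $\mc A$ on $\kappa$ generated by all the sets $\widehat Y$ and $C^*$ has size at most $\kappa$. Let $H_0$ witness (P2) for $\mc A$, and list the countable subsets of $\mc A\times\mc A$ as $\{\Lambda_i:i<\kappa\}$.

Our plan is to choose points $y_\alpha\in U(s_\alpha)$ that diagonalize against every $\Lambda_i$, and then to use (P3) to find a $\Lambda_i$ which defeats this diagonalization.

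\medskip

For $\xi<\kappa$, use (P2) to choose a countable $Q_\xi\subseteq\kappa$ which meets $Y$ whenever $(Y,S)\in\bigcup_{i<\xi}\Lambda_i$ and $Y\cap H_0$ is large. Choose an increasing sequence of ordinals $\alpha_\xi\in H_0$ with $Q_\xi\subseteq\alpha_\xi$. For $i<\xi$, let
\[
D_{\xi,i}=Q_\xi\cap\bigcup\{Y:(Y,S)\in\Lambda_i\text{ for some }S\ni\alpha_\xi\}.
\]
Call $i$ \emph{active at $\xi$} if $D_{\xi,i}$ meets $(C^{\alpha_\xi}_n)^*$ for every $n$.

Suppose that some $i<\xi$ is active at $\xi$. Apply (P1) to the poset of finite sequences whose $n$th term lies in $Q_\xi\cap(C^{\alpha_\xi}_n)^*$. We get points $\beta_n\in Q_\xi\cap(C^{\alpha_\xi}_n)^*$ such that $\{\beta_n:n<\omega\}$ meets $D_{\xi,i}$ for every active $i$. By the choice of $s_{\alpha_\xi}$, there is a point
\[
y_{\alpha_\xi}\in U(s_{\alpha_\xi})\setminus\bigcup_nN(s_{\beta_n}).
\]
If no $i$ is active at $\xi$, let $y_{\alpha_\xi}=s_{\alpha_\xi}$. In both cases,
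\begin{equation}\label{eq:diag}
y_{\alpha_\xi}\notin K(D_{\xi,i})\quad\text{for every $i<\xi$ that is active at $\xi$.}
\end{equation}

Define a graph on $I=\{\alpha_\xi:\xi<\kappa\}$ by joining $\alpha<\beta$ if $y_\beta\notin F_\alpha$. If $J$ were a clique of order type $\omg$, then the cover $\{U(s_\alpha):\alpha\in J\}$ of $\{y_\alpha:\alpha\in J\}$ would have no countable subcover. So there is no uncountable clique. Let $H\subseteq I$ and $L_k,R_k$ be given by (P3).

Call $A\subseteq\kappa$ \emph{positive} if $A\cap H$ is large, and \emph{negligible} otherwise. A countable union of negligible sets is negligible. We note that
\begin{equation}\label{eq:ccc}
\parbox{0.8\textwidth}{every family of positive members of $\mc A$ with pairwise negligible intersections is countable.}
\end{equation}
Otherwise, list $\omg$ members of the family and subtract from each the union of its predecessors. This gives $\omg$ disjoint positive members of $\mc A$, contradicting the choice of $H_0\supseteq H$.

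Consequently, every $T\subseteq\kappa$ has an \emph{envelope} $T^+\in\mc A$: a set such that $T\setminus T^+$ is negligible and, for all $A\in\mc A$,
\[
A\cap T^+\text{ is positive}\iff A\cap T\text{ is positive}.
\]
Indeed, take a maximal family as in \eqref{eq:ccc} among those whose members have negligible intersection with $T$, and let $T^+$ be the complement of its union.

A pair $(Y,S)$ of positive sets is a \emph{box} if the set $\{\beta\in S\cap H:y_\beta\notin K(Y)\}$ is negligible.

\begin{claim}\label{clm:box}
Suppose that $Y$ and $S$ are positive and that, for every $k$, one of $Y\cap L_k$ and $S\cap R_k$ is negligible. Then $(Y',S)$ is a box for some $Y'\subseteq Y$.
\end{claim}

\begin{proof}
Obtain $Y'$ from $Y\cap H$ by removing those sets $Y\cap L_k$ that are negligible. Obtain $S'$ from $S\cap H$ in the same way, using the sets $S\cap R_k$. By (P3)(a), $y_\beta\in F_\alpha$ whenever $\alpha\in Y'$, $\beta\in S'$ and $\alpha<\beta$. Take a countable $Y_0\subseteq Y'$ with $K(Y_0)=K(Y')$. Then $y_\beta\in K(Y')$ for every $\beta\in S'$ above $Y_0$.
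\end{proof}

\begin{claim}\label{clm:thick}
If $Y\subseteq L_k^+$ and $S\subseteq R_k$ are positive, then there is an $m$ such that $Y\cap L_m$ and $S\cap R_m$ are both positive.
\end{claim}

\begin{proof}
Otherwise Claim \ref{clm:box} gives a box $(Y',S)$ with $Y'\subseteq L_k^+$. The set $\widehat{Y'}$ belongs to $\mc A$ and has positive intersection with $L_k^+$, hence with $L_k$. Pick a countably infinite $Y_0\subseteq\widehat{Y'}\cap L_k$. By (P3)(b), all but negligibly many $\beta\in S$ have a neighbour $\alpha<\beta$ in $Y_0$. For such $\beta$, we have $y_\beta\notin F_\alpha\supseteq K(Y')$. So $(Y',S)$ is not a box.
\end{proof}

\begin{claim}\label{clm:asym}
For all $k$ and $l$, one of $L_k^+\cap R_l^+$ and $L_l^+\cap R_k^+$ is negligible.
\end{claim}

\begin{proof}
Otherwise $Y=L_k^+\cap R_l$ and $S=L_l^+\cap R_k$ are positive. By Claim \ref{clm:thick}, $Y\cap L_m$ and $S\cap R_m$ are positive for some $m$. Now $S\cap R_m\subseteq L_l^+$ and $Y\cap L_m\subseteq R_l$. A second application of Claim \ref{clm:thick} gives an $m'$ such that $S\cap R_m\cap L_{m'}$ and $Y\cap L_m\cap R_{m'}$ are positive. This contradicts (P3)(c).
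\end{proof}

\begin{claim}\label{clm:dense}
For every positive $A\in\mc A$, there is a box $(Y,S)$ with $Y,S\in\mc A$ and $Y,S\subseteq A$.
\end{claim}

\begin{proof}
If for every $k$ one of $A\cap L_k$ and $A\cap R_k$ is negligible, let $Y_1=S=A$. Otherwise, fix $k$ for which both are positive, and let $Y_1=A\cap R_k^+$ and $S=A\cap L_k^+$. In either case $Y_1$ and $S$ are positive, and for every $l$ one of $Y_1\cap L_l$ and $S\cap R_l$ is negligible. In the second case, this follows from Claim \ref{clm:asym}. So Claim \ref{clm:box} gives a box $(Y',S)$ with $Y'\subseteq A$. Let $Y=\widehat{Y'}\cap A$. Then $Y\in\mc A$ and $K(Y)=K(Y')$.
\end{proof}

For each $C\in\mc C$, take a maximal family $\Lambda(C)$ of boxes $(Y,S)$ such that $Y,S\in\mc A$, $Y,S\subseteq C^*$, and the second coordinates of distinct members have negligible intersection. By \eqref{eq:ccc}, $\Lambda(C)$ is countable. By Claim \ref{clm:dense}, its second coordinates cover $C^*$ up to a negligible set. Fix $i<\kappa$ with $\Lambda_i=\bigcup_{C\in\mc C}\Lambda(C)$.

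Avoiding countably many negligible sets, we can pick $\alpha=\alpha_\xi\in H$ with $\xi>i$ such that
\begin{itemize}
\item if $C\in\mc C$ and $s_\alpha\in C$, then $\alpha\in S$ for some $(Y,S)\in\Lambda(C)$;
\item if $(Y,S)\in\Lambda_i$ and $\alpha\in S$, then $y_\alpha\in K(Y)$.
\end{itemize}
For each $n$, the first item gives $(Y,S)\in\Lambda_i$ with $\alpha\in S$ and $Y\subseteq(C^\alpha_n)^*$. As $Y$ is positive, $Q_\xi$ meets $Y$. Hence $i$ is active at $\xi$. The second item gives $y_\alpha\in K(D_{\xi,i})$, contradicting \eqref{eq:diag}.
\end{proof}

\section{The model}\label{sec:model}

A weakly compact cardinal remains weakly compact in the constructible universe. So Theorem \ref{thm:main} follows from Theorem \ref{thm:top} and the next result.

\begin{theorem}\label{thm:model}
Assume the axiom of constructibility and let $\kappa$ be weakly compact. There is a ccc forcing extension in which $\mathfrak c=\kappa$ and {\rm (P1), (P2), (P3)} hold.
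\end{theorem}

We will use that $\kappa$ is inaccessible, has the tree property, and satisfies $\kappa\to(\kappa)^3_\lambda$ for all $\lambda<\kappa$. We also use Jensen's principle $\diamondsuit(E)$ for $E=\{\delta<\kappa:\operatorname{cf}(\delta)=\omg\}$ \cite{Jen}.

For $\delta\le\kappa$, let $\PP_\delta$ be the set of finite partial functions from $\delta$ to $\omg$. By $\diamondsuit(E)$, fix sets $d_\delta\subseteq[\delta]^2\times\PP_\delta$ for $\delta\in E$ such that every $d\subseteq[\kappa]^2\times\PP_\kappa$ satisfies $d\cap([\delta]^2\times\PP_\delta)=d_\delta$ for stationarily many $\delta\in E$.

By recursion, we define $\PP_\delta$-names $\le_\delta$ for ccc partial orders on $\omg$. The conditions are ordered by
\[
q\le p\iff \dom q\supseteq\dom p\ \text{ and }\ q\res\gamma\Vdash q(\gamma)\le_\gamma p(\gamma)\text{ for all }\gamma\in\dom p.
\]
Thus $\PP_\kappa$ is a dense subset of the usual finite support iteration, and is ccc. We write $G$ for the generic filter and $G_\delta=G\cap\PP_\delta$.

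For $\delta\in E$, read $d_\delta$ as a name for a graph on $\delta$: a pair $e$ is an edge if $(e,p)\in d_\delta$ for some $p\in G_\delta$. If, in $V[G_\delta]$, some ccc partial order on $\omg$ forces this graph to have an uncountable clique, then $\le_\delta$ is such an order. In all other cases, including $\delta\notin E$, the order $\le_\delta$ is a copy of the forcing that adds $\omg$ Cohen reals.

\medskip

The following facts are immediate from the definition of the order. If $q\supseteq p$, then $q\le p$. If $q\in\PP_\gamma$ and $q\le p\res\gamma$, then $q\cup p\res[\gamma,\kappa)$ extends both $p$ and $q$. A condition which is a finite union of conditions belongs to $G$ if and only if each of them does. We also need that
\begin{equation}\label{eq:petal}
\parbox{0.8\textwidth}{if $(w_n)_{n<\omega}\in V[G_\gamma]$ is a sequence of conditions whose domains are pairwise disjoint subsets of $[\gamma,\kappa)$, then some $w_n$ is in $G$.}
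\end{equation}
To see this, extend $p\res\gamma$, for a given $p$, to decide more than $|\dom p|$ of the $w_n$. One of them has domain disjoint from $\dom p$ and can be added to the condition.

Each $V[G_\gamma]$ with $\gamma<\kappa$ has fewer than $\kappa$ reals. Any set of fewer than $\kappa$ reals of $V[G]$ is contained in one of these models, and so is any countable subset of $\kappa$. Cohen reals are added cofinally often. Hence $\mathfrak c=\kappa$ and (P1) holds in $V[G]$.

\begin{prop}
{\rm (P2)} holds in $V[G]$.
\end{prop}

\begin{proof}
Let $\dot A_i$ $(i<\kappa)$ name the members of $\mc A$. For $i,\alpha<\kappa$, let $\{r^k_{i\alpha}:k<n_{i\alpha}\}$, with $n_{i\alpha}\le\omega$, be a maximal antichain among the conditions forcing $\alpha\in\dot A_i$. The \emph{$\gamma$-type} of $\alpha$ is the array $(r^k_{i\alpha}\res\gamma:i<\gamma,\ k<n_{i\alpha})$.

For each $\gamma<\kappa$ there are fewer than $\kappa$ such types. Those realized by $\kappa$ many ordinals therefore form a $\kappa$-tree, which has a cofinal branch. The branch determines numbers $n_i\le\omega$ and partial functions $\rho^k_i$ $(k<n_i)$. Each $\rho^k_i$ is finite, as all its bounded restrictions are finite.

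Choose an increasing sequence $(\alpha_\xi)_{\xi<\kappa}$ and an increasing continuous sequence $(\gamma_\xi)_{\xi<\kappa}$ as follows. The $\gamma_\xi$-type of $\alpha_\xi$ lies on the branch, and $\gamma_{\xi+1}$ contains the domains of $\rho^k_i$ and $r^k_{i\alpha_\xi}$ for all $i<\gamma_\xi$ and $k<n_i$. We claim that $H=\{\alpha_\xi:\xi<\kappa\}$ works.

Given $\mc B$, pick $\zeta$ with $\mc B\subseteq\{A_i:i<\gamma_\zeta\}$. For $i<\gamma_\zeta$ and $\xi>\zeta$, the condition $r^k_{i\alpha_\xi}$ is the union of $\rho^k_i$ and a condition with domain in $[\gamma_\xi,\gamma_{\xi+1})$. If $A_i\cap H$ is large, then $\rho^k_i\in G$ for some $k$. By \eqref{eq:petal}, $A_i$ then meets the countable set $\{\alpha_\xi:\zeta<\xi<\zeta+\omega\}$.
\end{proof}

\begin{prop}
{\rm (P3)} holds in $V[G]$.
\end{prop}

\begin{proof}
It is enough to consider graphs on $\kappa$. Suppose that $p$ forces $\dot\Gamma$ to be a graph on $\kappa$ with no uncountable clique for which (P3) fails. The same is then forced for the subgraph induced on any large set. So we may pass to a large subset of $\kappa$ in $V$ and re-enumerate it increasingly.

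For $\xi<\eta<\kappa$, let $\{r^k_{\xi\eta}:k<n_{\xi\eta}\}$, with $n_{\xi\eta}\le\omega$, be a maximal antichain among the conditions forcing that $\xi$ and $\eta$ are adjacent.

\begin{claim}\label{clm:canon}
We may assume that $n_{\xi\eta}=n$ is constant and that there is an increasing continuous sequence $(\gamma_\xi)_{\xi<\kappa}$, with $p\in\PP_{\gamma_0}$, such that for all $k<n$ and $\xi<\eta$,
\[
r^k_{\xi\eta}=o^k\cup a^k_\xi\cup b^k_\eta\cup w^k_{\xi\eta},
\]
where
\begin{enumerate}
\item[(i)] $o^k\in\PP_{\gamma_0}$;
\item[(ii)] the domains of $a^k_\eta$, $b^k_\eta$ and $w^k_{\xi\eta}$ are contained in $[\gamma_\eta,\gamma_{\eta+1})$;
\item[(iii)] $w^k_{\xi\eta}$ and $w^l_{\xi'\eta}$ have disjoint domains whenever $\xi\ne\xi'$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $f_{k,j}(\xi,\eta)$ be the $j$th element of $\dom r^k_{\xi\eta}$. Using $\kappa\to(\kappa)^3_{2^\omega}$, we first arrange that $n_{\xi\eta}$, the sizes $|r^k_{\xi\eta}|$ and the values of $r^k_{\xi\eta}$ at $f_{k,j}(\xi,\eta)$ do not depend on $\xi<\eta$. Next, colour each triple by the list of all equations between values of the functions $f_{k,j}$ on its three pairs, and pass to a homogeneous set.

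For each $f=f_{k,j}$, each of the equations $f(\xi,\eta)=f(\xi,\zeta)$ and $f(\xi,\zeta)=f(\eta,\zeta)$ now holds either for all $\xi<\eta<\zeta$ or for none. So there are four possibilities for $f(\xi,\eta)$. It is constant, or a one-to-one function of $\xi$ alone, or a one-to-one function of $\eta$ alone, or one-to-one in each variable separately. Sorting the points of $\dom r^k_{\xi\eta}$ accordingly defines $o^k$, $a^k_\xi$, $b^k_\eta$ and $w^k_{\xi\eta}$. We discard the least index, so that $b^k_\eta$ is always defined.

Suppose that $f$ is of the fourth kind and $f(\xi,\eta)=f_{l,j'}(\xi',\eta)$ for some $\xi<\xi'<\eta$. This equation then holds for all triples. For $\xi<\xi'<\xi''<\eta$ we get $f(\xi,\eta)=f_{l,j'}(\xi'',\eta)=f(\xi',\eta)$, a contradiction. This proves (iii).

Finally, choose $\gamma_0$ above the domains of $p$ and all $o^k$, and select a subsequence by recursion. Given a bound $\gamma<\kappa$ and fewer than $\kappa$ selected indices $\xi$, injectivity shows that for all but fewer than $\kappa$ indices $\eta$, the domains of all $a^k_\eta$, $b^k_\eta$ and $w^k_{\xi\eta}$ lie above $\gamma$. Select such an $\eta$, and put the next bound above these domains. This gives (ii).
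\end{proof}

In $V[G]$, let
\[
L(\xi)=\{k<n:o^k,a^k_\xi\in G\},\qquad R(\xi)=\{k<n:b^k_\xi\in G\}.
\]
These sets belong to $V[G_{\gamma_{\xi+1}}]$, and for $\xi<\eta$,
\begin{equation}\label{eq:edge}
\xi,\eta\text{ are adjacent}\iff w^k_{\xi\eta}\in G\text{ for some }k\in L(\xi)\cap R(\eta).
\end{equation}
Call $D\subseteq\omega\times\omega$ \emph{asymmetric} if there are no $k,l$, equal or not, with $(k,l),(l,k)\in D$. Let $H_D=\{\xi<\kappa:L(\xi)\times R(\xi)\subseteq D\}$.

\begin{claim}\label{clm:bounded}
The condition $p$ forces that $H_D$ is bounded for every asymmetric $D$.
\end{claim}

\begin{proof}
Suppose that $H=H_D$ is large. We show that (P3) holds with
\[
L_k=\{\xi\in H:k\in L(\xi)\},\qquad R_k=\{\xi\in H:k\in R(\xi)\}.
\]
Clause (a) follows from \eqref{eq:edge}, and (c) from the asymmetry of $D$. For (b), we may assume that $Y\subseteq L_k$ is countably infinite, so that $Y\in V[G_\gamma]$ for some $\gamma<\kappa$. Let $\eta\in R_k$ lie above $Y$, with $\gamma_\eta\ge\gamma$. By (ii), (iii) and \eqref{eq:petal}, we have $w^k_{\xi\eta}\in G$ for some $\xi\in Y$. This $\xi$ is a neighbour of $\eta$.
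\end{proof}

Since $V[G_\gamma]$ has fewer than $\kappa$ reals and $\PP_\kappa$ is ccc, there is a function $h:\kappa\to\kappa$ in $V$ such that $p$ forces $H_D\subseteq h(\gamma)$ for all asymmetric $D\in V[G_\gamma]$. We pass to a subsequence once more. Each new interval starts at the supremum $\gamma$ of the previously chosen ones (or at $\gamma_0$), and ends where the old interval of some index $\xi\ge h(\gamma)$, larger than all those chosen before, ends. After re-enumeration, Claim \ref{clm:canon} still holds and in addition
\begin{equation}\label{eq:avoid}
p\Vdash\xi\notin H_D\ \text{ for every $\xi<\kappa$ and every asymmetric }D\in V[G_{\gamma_\xi}].
\end{equation}

Apply the guessing sequence to $d=\{(\{\xi,\eta\},r^k_{\xi\eta}):\xi<\eta<\kappa,\ k<n\}$. We get $\delta\in E$ such that $\gamma_\delta=\delta$ and $d_\delta$ names the restriction of $\dot\Gamma$ to $\delta$. In $V$, fix a cofinal $J\subseteq\delta$ of order type $\omg$. In $V[G_\delta]$, let $\QQ$ be the set of finite cliques $F\subseteq J$ such that
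\[
L(\xi)\cap R(\eta)\ne\emptyset\quad\text{for all distinct }\xi,\eta\in F\text{ (in both orders)},
\]
ordered by reverse inclusion.

We will show that $p$ forces $\QQ$ to be ccc. This suffices. Indeed, $\QQ$ contains all singletons from $J$, so some condition of $\QQ$ then forces the generic clique to be uncountable. The part of $\QQ$ below that condition has size $\omg$. By the definition of the iteration, $\le_\delta$ adds an uncountable clique to $\Gamma$, contradicting the choice of $p$.

\begin{claim}\label{clm:split}
Let $u\le p$ be in $\PP_\delta$ and let $F\subseteq J$ be finite and nonempty. There are $u^0,u^1\le u$ in $\PP_\delta$ with $u^0\res\gamma_{\min F}=u^1\res\gamma_{\min F}$, and numbers $k_\xi,l_\xi$ for $\xi\in F$, such that
\[
u^0\Vdash(k_\xi,l_\xi)\in L(\xi)\times R(\xi),\qquad u^1\Vdash(l_\xi,k_\xi)\in L(\xi)\times R(\xi).
\]
\end{claim}

\begin{proof}
We use induction on $|F|$. Let $\xi=\min F$ and $\gamma=\gamma_{\xi+1}$. Let $v^0,v^1$ work for $F\setminus\{\xi\}$; if this set is empty, take $v^0=v^1=u$. Then $v^0\res\gamma=v^1\res\gamma$. Call this condition $t$, and note that $t\le p$.

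Take a generic $G_{\gamma_\xi}$ containing $t\res\gamma_\xi$. In $V[G_{\gamma_\xi}]$, let $D$ be the set of pairs $(k,l)$ such that some $t'\le t$ in $\PP_\gamma$ with $t'\res\gamma_\xi\in G_{\gamma_\xi}$ forces $(k,l)\in L(\xi)\times R(\xi)$. For any generic $G\supseteq G_{\gamma_\xi}$ containing $t$, we have $\xi\in H_D$. By \eqref{eq:avoid}, $D$ is not asymmetric.

So there are $k_\xi,l_\xi$ and conditions $t^0,t^1\le t$ witnessing $(k_\xi,l_\xi)\in D$ and $(l_\xi,k_\xi)\in D$, respectively. Their restrictions to $\gamma_\xi$ lie in $G_{\gamma_\xi}$, so we may replace both restrictions by a common extension. Now let $u^\varepsilon=t^\varepsilon\cup v^\varepsilon\res[\gamma,\delta)$.
\end{proof}

Suppose that some $q\le p$ in $\PP_\delta$ forces $\dot F_\nu$ $(\nu<\omg)$ to be pairwise incompatible members of $\QQ$. Choose $u_\nu\le q$ which decides $\dot F_\nu=F_\nu$ and also decides an element of $L(\xi)\cap R(\eta)$ for each ordered pair of distinct $\xi,\eta\in F_\nu$.

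By thinning out, we may assume that the $F_\nu$ form a $\Delta$-system with root $F$, and that $F_\nu\setminus F=\{\xi^\nu_0<\dots<\xi^\nu_{m-1}\}$ lies below $F_{\nu'}\setminus F$ for $\nu<\nu'$. Here $m>0$, since two of the $u_\nu$ are compatible. Apply Claim \ref{clm:split} to $u_\nu$ and $F_\nu\setminus F$ to get $u^0_\nu$ and $u^1_\nu$. Thinning out again, we find numbers $k_{ij},l_{ij}$ $(i,j<m)$, independent of $\nu$, such that
\begin{equation}\label{eq:pattern}
u^0_\nu\Vdash(k_{ij},l_{ij})\in L(\xi^\nu_i)\times R(\xi^\nu_i),\qquad
u^1_\nu\Vdash(l_{ij},k_{ij})\in L(\xi^\nu_j)\times R(\xi^\nu_j).
\end{equation}
For $i=j$, these numbers come from Claim \ref{clm:split}. For $i\ne j$, they are the elements of $L(\xi^\nu_i)\cap R(\xi^\nu_j)$ and $L(\xi^\nu_j)\cap R(\xi^\nu_i)$ decided by $u_\nu$.

We may further assume that the sets $z_\nu=\dom u^0_\nu\cup\dom u^1_\nu$ form a $\Delta$-system with root contained in some $\gamma<\delta$. As the ordinals $\gamma_{\xi^\nu_0}$ are cofinal in $\delta$, we can also arrange that $\gamma\le\gamma_{\xi^\nu_0}$ for all $\nu$, and that $z_\nu\subseteq\gamma_{\xi^{\nu'}_0}$ for $\nu<\nu'$. In particular, $u^0_\nu$ and $u^1_\nu$ have the same restriction $t_\nu$ to $\gamma$.

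Since $\PP_\gamma$ is ccc, some generic filter contains $t_\nu$ for uncountably many $\nu$. So there is a $\nu'$ such that $t_{\nu'}$ is compatible with $t_\nu$ for infinitely many $\nu<\nu'$. For $\nu<\nu'$, let
\[
w_\nu=\bigcup_{i,j<m}w^{k_{ij}}_{\xi^\nu_i\,\xi^{\nu'}_j}.
\]
By (ii) and (iii), the conditions in these unions, for all $\nu,i,j$, have pairwise disjoint domains lying in $[\gamma_{\xi^{\nu'}_0},\delta)$. Thus each $w_\nu$ is a condition, and $\dom w_\nu$ meets the finite set $z_{\nu'}$ for only finitely many $\nu$.

Choose $\nu<\nu'$ such that $\dom w_\nu\cap z_{\nu'}=\emptyset$ and $t_\nu,t_{\nu'}$ have a common extension $t\in\PP_\gamma$. Then
\[
u=t\ \cup\ u^0_\nu\res[\gamma,\delta)\ \cup\ u^1_{\nu'}\res[\gamma,\delta)\ \cup\ w_\nu
\]
is a union of functions with disjoint domains, and it extends $u^0_\nu$, $u^1_{\nu'}$ and $w_\nu$. Let $\xi=\xi^\nu_i$ and $\eta=\xi^{\nu'}_j$. By \eqref{eq:pattern}, $u$ forces that $k_{ij}\in L(\xi)\cap R(\eta)$ and $l_{ij}\in L(\eta)\cap R(\xi)$. By \eqref{eq:edge}, it forces that $\xi$ and $\eta$ are adjacent. Hence $u$ forces $F_\nu\cup F_{\nu'}\in\QQ$, a contradiction.
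\end{proof}

This completes the proofs of Theorems \ref{thm:model} and \ref{thm:main}.

\section{$\hfcw$ spaces under CH}\label{sec:ch}

For $F\in[\omg]^n$ and $b\in2^n$, let $F*b$ be the function on $F$ that copies $b$ along the increasing enumeration of $F$. An uncountable $X\subseteq2^\omg$ is $\hfcw$ if every uncountable, pairwise disjoint $\mc E\subseteq[\omg]^n$ has a countable subfamily $\mc D$ such that, for each $b\in2^n$, all but countably many $x\in X$ extend $F*b$ for some $F\in\mc D$. Such spaces are hereditarily Lindel\"of \cite[3.3]{J}.

\begin{theorem}\label{thm:ch}
Under CH, there is an $\hfcw$ subspace of $2^\omg$ which is not dually discrete.
\end{theorem}

As in \cite{SSz,SSz2,Ts}, each new point is made to avoid one potential kernel. To handle all discrete sets, we also choose the new coordinates generically, as in the classical HFD constructions \cite{J}.

\begin{proof}
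We define points $x_\alpha\in2^\omg$ with $x_\alpha(\alpha)=1$, and identify $x_\alpha$ with $\alpha$. The assignment will be $N(\gamma)=\{\alpha:x_\alpha(\gamma)=1\}$.

Enumerate the hereditarily countable sets as $\{a_\alpha:\alpha<\omg\}$. List the countable subsets of $\omg$ as $\{C_\alpha:\omega\le\alpha<\omg\}$, each uncountably often, so that $C_\alpha\subseteq\alpha$ and $\alpha\setminus C_\alpha$ is infinite. For $j,k<\omega$, let $x_j(k)=1$ if and only if $j=k$.

At stage $\alpha\ge\omega$, the matrix $(x_\beta(\gamma):\beta,\gamma<\alpha)$ has been defined. Take a countable $M_\alpha\prec H(\omega_2)$ containing this matrix, $C_\alpha$, and all $a_\beta$ with $\beta\le\alpha$. Let $Z_\alpha=C_\alpha$ if $\{x_\beta\res\alpha:\beta\in C_\alpha\}$ is discrete in $2^\alpha$, and $Z_\alpha=\emptyset$ otherwise. Put $x_\alpha(\alpha)=1$, and choose
\begin{itemize}
\item the column $(x_\beta(\alpha):\beta<\alpha)$ Cohen generic over $M_\alpha$;
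\item the row $x_\alpha\res\alpha$ equal to $0$ on $Z_\alpha$ and Cohen generic over $M_\alpha$ on $\alpha\setminus Z_\alpha$.
\end{itemize}
Since $x_\alpha\res\alpha\notin M_\alpha$, the rows remain distinct at every stage. In particular, each $Z_\alpha$ is discrete in $X=\{x_\alpha:\alpha<\omg\}$.

We view a pairwise disjoint family $\mc E\subseteq[\omg]^n$ as a subset of $X^n$, using increasing enumerations.

\begin{claim}\label{clm:sep}
Every uncountable such $\mc E$ has a countable subset which accumulates to all but countably many members of $\mc E$.
\end{claim}

\begin{proof}
For finite $F\subseteq\omg$ and $\sigma:n\times F\to2$, let $\mc E_\sigma$ consist of those $e\in\mc E$ with $x_{e(i)}(\gamma)=\sigma(i,\gamma)$ for all $(i,\gamma)\in n\times F$. By closing off, find $\delta\ge\omega$ such that, whenever $F\subseteq\delta$, either $\mc E_\sigma\subseteq[\delta]^n$ or some $a_\beta$ with $\beta<\delta$ is an infinite subset of $\mc E_\sigma\cap[\delta]^n$.

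Let $e\in\mc E\setminus[\delta]^n$ and let $F\subseteq\omg$ be finite. There is an infinite $a_\beta\subseteq\mc E\cap[\delta]^n$, with $\beta<\delta$, whose members agree with $e$ on the coordinates in $F\cap\delta$. Go through the $\gamma\in F\setminus\delta$ in increasing order. The set of members of $a_\beta$ that agree with $e$ on $F\cap\gamma$ is infinite and belongs to $M_\gamma$. As the column $\gamma$ is generic, infinitely many of them also agree with $e$ at $\gamma$. So $\mc E\cap[\delta]^n$ accumulates to $e$.
\end{proof}

\begin{claim}\label{clm:miss}
Every uncountable such $\mc E$ has a countable subset $\mc D$ such that every discrete $Z\subseteq X$ is disjoint from infinitely many members of $\mc D$.
\end{claim}

\begin{proof}
Repeated use of Claim \ref{clm:sep} gives countably infinite sets $\mc D_0,\dots,\mc D_n\subseteq\mc E$ such that $\mc D_j$ accumulates to every member of $\mc D_{j+1}$. Let $\mc D$ be their union. Given $Z$ and a finite $\mc F\subseteq\mc D$, we find a member of $\mc D\setminus\mc F$ disjoint from $Z$.

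Start with $V_n=X^n\setminus\mc F$. Suppose that $V_j\subseteq V_n$ is open and meets $\mc D_j$, and that for $n-j$ of the indices $i<n$, no $e\in V_j$ has $e(i)\in Z$. Pick $e\in V_j\cap\mc D_j$. If $e$ is disjoint from $Z$, as it must be when $j=0$, we are done. Otherwise take $i$ with $e(i)\in Z$ and an open $O$ with $O\cap Z=\{e(i)\}$. The open set
\[
V_{j-1}=\{e'\in V_j:e'(i)\in O\setminus\{e(i)\}\}
\]
meets $\mc D_{j-1}$, because the members of $\mc E$ are pairwise disjoint. It excludes $Z$ at one more index, so we may continue.
\end{proof}

Given $\mc E$, take $\mc D$ as in Claim \ref{clm:miss}. For all sufficiently large $\alpha$, we have $\mc D\in M_\alpha$, and infinitely many members of $\mc D$ are contained in $\alpha\setminus Z_\alpha$. By genericity, for each $b\in2^n$ the point $x_\alpha$ extends $F*b$ for some $F\in\mc D$. So $X$ is $\hfcw$.

Finally, let $C\subseteq X$ be discrete. Then $C$ is countable, so its projection to $2^\alpha$ is discrete for all sufficiently large $\alpha$. Hence $C=Z_\alpha$ for some $\alpha$, and $\alpha\notin N[C]$. Thus $N$ has no discrete kernel.
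\end{proof}

Since $\hfcw$ spaces are regular and hereditarily Lindel\"of, Corollary \ref{cor:ind} follows from Theorems \ref{thm:main} and \ref{thm:ch}.

\section{Open problems}

Lemma \ref{lem:bad} needs only the Lindel\"of property. The rest of Section \ref{sec:top} uses its hereditary form twice: to rule out uncountable cliques, and to determine each $K(Y)$ by a countable set.

\begin{prob}
Is it consistent that every regular Lindel\"of space is dually discrete?
\end{prob}

In our model, the continuum is weakly inaccessible.

\begin{prob}
Can the weakly compact cardinal be removed from Theorem \ref{thm:main}?
\end{prob}

\begin{prob}
Is the conclusion of Theorem \ref{thm:main} consistent with $\mathfrak c=\aleph_2$? Does it follow from PFA?
\end{prob}

\begin{thebibliography}{99}

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

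\bibitem{AJW} O. T. Alas, L. R. Junqueira and R. G. Wilson, \emph{Dually discrete spaces}, Topology Appl. 155 (2008), 1420--1425.

\bibitem{A} L. F. Aurichi, \emph{$D$-spaces, topological games, and selection principles}, Topology Proc. 36 (2010), 107--122.

\bibitem{BTW} R. Z. Buzyakova, V. V. Tkachuk and R. G. Wilson, \emph{A quest for nice kernels of neighbourhood assignments}, Comment. Math. Univ. Carolin. 48 (2007), 689--697.

\bibitem{vD} E. K. van Douwen and W. F. Pfeffer, \emph{Some properties of the Sorgenfrey line and related spaces}, Pacific J. Math. 81 (1979), 371--377.

\bibitem{G} G. Gruenhage, \emph{A survey of $D$-spaces}, Contemp. Math. 533 (2011), 13--28.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{J} I. Juh\'asz, \emph{HFD and HFC type spaces, with applications}, Topology Appl. 126 (2002), 217--262.

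\bibitem{vMTW} J. van Mill, V. V. Tkachuk and R. G. Wilson, \emph{Classes defined by stars and neighbourhood assignments}, Topology Appl. 154 (2007), 2127--2134.

\bibitem{Sh} S. Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. 62 (1988), 355--380.

\bibitem{Sh2} S. Shelah, \emph{Consistency of square bracket partition relation}, arXiv:2601.02923.

\bibitem{SSz} D. T. Soukup and P. J. Szeptycki, \emph{A counterexample in the theory of $D$-spaces}, Topology Appl. 159 (2012), 2669--2678.

\bibitem{SSz2} D. T. Soukup and P. J. Szeptycki, \emph{A 0-dimensional, Lindel\"of space that is not strongly D}, arXiv:1902.06500.

\bibitem{To} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{Ts} B. Tsaban, \emph{A consistent solution of the D-space Problem}, arXiv:2609.08039.

\end{thebibliography}
\end{document}
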